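\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Pt}{\widetilde P}

\title{Deterministic Compression with Uncertain Priors below $\log\log N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender draws one of $N$ messages from a prior $P$. The receiver's prior agrees with $P$ only up to a factor of $2^{\Delta}$ on each message, and the two share no randomness. Haramaty and Sudan showed that $O(H(P)+\Delta+\log\log N)$ bits suffice in expectation, with no error. We give an error-free scheme of expected length $O\big((\Delta+1)h+\sqrt{h\log\log N}\big)$, where $h=H(P)+\Delta+1$. The dependence on $N$ thus drops to its square root, while the length stays linear in the entropy and quadratic in $\Delta$. The scheme lets pairs of likely messages nominate the digits of a hash function, and uses a tournament to guarantee that a typical nomination serves many other pairs. For $\Delta\le 1/15$ we give a second error-free scheme, of expected length $O\big((H(P)+1)\log^*N\log\log^*N\big)$. Whether the dependence on $N$ can be removed altogether remains open.
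\end{abstract}

\section{Introduction}

Suppose that Alice and Bob run different search engines over the same library of $N$ documents. On a given query each engine assigns a probability to every document, and the two probabilities are always within a factor of $100$ of each other. Alice wants to point Bob to one of her leading results. She can list all the documents that Bob might confuse with hers, so she can choose a hash function that is injective on this list and send a short hash value. But she must also say which function she chose. Any fixed family that can separate every two documents with short hash values has on the order of $\log N$ members or more, and naming one takes about $\log\log N$ bits. On the other hand, the leading documents are long strings, and both players know roughly which strings they are. Could the documents themselves be made to name the hash function?

This is an instance of \emph{compression with uncertain priors}, a problem introduced by Juba, Kalai, Khanna and Sudan~\cite{JKKS}. Alice holds a distribution $P$ and a message drawn from it. Bob holds a distribution $Q$ that is pointwise within a factor $2^\Delta$ of $P$. Juba et al.\ showed that $H(P)+2\Delta+O(1)$ bits suffice when the players share a random string, and Braverman and Juba~\cite{BJ} showed that the overhead $2\Delta$ is optimal up to lower-order terms. Canonne, Guruswami, Meka and Sudan~\cite{CGMS} treated random strings that are only correlated. The same kind of mismatch has recently been studied in compression driven by language models, whose predictions can differ between machines~\cite{AT}.

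Haramaty and Sudan~\cite{HS} asked what is possible with no randomness, and gave two schemes. Their main scheme never errs and has expected length
\begin{equation}\label{eq:old}
O(H(P)+\Delta+\log\log N).
\end{equation}
The last term pays for naming a hash function, as in the example. To our knowledge this is still the best published error-free bound for general priors. Their second scheme has length $2^{O(H(P)/\epsilon+\Delta\log^*N)}$ and gives up with probability $\epsilon$. It rests on colorings of certain graphs of nested sets. Golowich~\cite{Gol} improved the dependence on $N$ in these colorings, but the number of colors remains at least exponential in the size of the sets. Going below $\log\log N$ in this way therefore costs a number of bits exponential in both the entropy and $\Delta$. We show that neither exponential cost is needed, and that no error is needed either.

\subsection{Definitions and main results}

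Logarithms are to base $2$. The universe $U$ has $N\ge16$ elements, and we view it as a subset of $\{0,1\}^n$ with $n=\lceil\log N\rceil$. We write $H(P)$ for Shannon entropy and $\log^*N$ for the number of logarithms needed to bring $N$ down to at most $1$. All constants hidden by $O(\cdot)$ are absolute. Distributions $P$ and $Q$ on $U$ are \emph{$\Delta$-close} if $2^{-\Delta}P(m)\le Q(m)\le2^{\Delta}P(m)$ for all $m\in U$.

\begin{definition}[\cite{HS}]
A \emph{$(\Delta,L)$-uncertain compression scheme}, or $(\Delta,L)$-UCS, is a pair of deterministic maps $\Enc$ and $\Dec$, where $\Enc(P,m)$ is a binary string, such that:
\begin{enumerate}
\item $\Dec(Q,\Enc(P,m))=m$ for all $\Delta$-close $P,Q$ and all $m\in U$;
\item $\E_{m\sim P}|\Enc(P,m)|\le L(P)$ for all $P$.
\end{enumerate}
\end{definition}

Our main result holds for every value of $\Delta$.

\begin{theorem}\label{thm:main}
For every $N$ and every $\Delta\ge0$ there is a $(\Delta,L)$-UCS with
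\[
L(P)=O\Big((\Delta+1)\,h+\sqrt{h\log\log N}\Big),\qquad\text{where } h=H(P)+\Delta+1 .
\]
\end{theorem}

This is $o(\log\log N)$, and so of smaller order than~\eqref{eq:old}, whenever $(\Delta+1)h=o(\log\log N)$. In particular, both $H(P)$ and $\Delta$ may grow almost as fast as $\sqrt{\log\log N}$. For bounded $\Delta$ the bound is never worse than~\eqref{eq:old} by more than a constant factor. For large $\Delta$, one extra bit lets Alice use whichever of the two encodings is shorter.

When the priors are close enough, a different scheme does far better in terms of $N$.

\begin{theorem}\label{thm:small}
For every $N$ and every $\Delta\le1/15$ there is a $(\Delta,L)$-UCS with
\[
L(P)=O\big((H(P)+1)\cdot\log^*N\cdot\log\log^*N\big).
\]
\end{theorem}

For a fixed $\Delta\in(0,1/15]$, this improves on the second scheme of~\cite{HS} exponentially in both $H(P)$ and $\log^*N$, and it removes the error.

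The ideal statement would be $L(P)=O(H(P)+\Delta+1)$. We neither prove nor refute it. Both of our bounds still grow with $N$, and we do not know whether the factor $\Delta+1$ in Theorem~\ref{thm:main} can be dropped.

\subsection{Techniques: tournaments}

We hash a message by reading it as a polynomial and evaluating it at a point of a large field. The point is written as a word and is chosen one letter at a time. For a given pair of messages, all but a few choices of the next letter sharply reduce the number of remaining points at which the pair collides. We fix a tournament on the alphabet, and each pair \emph{nominates} a letter that beats all of its own bad letters.

Two letters cannot beat each other. So, of any two pairs, at least one nominates a letter that helps the other, and a typical nomination helps a constant fraction of all pairs. After reweighting, a few nominations produce a hash function that separates all the likely messages. The letters are long, but they are cheap to send, because Bob can compute the nominations of the pairs that he considers likely.

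The idea is easiest to see as a coloring result. The following graph is the case of length two of the chain graphs of~\cite{HS,Gol}.

\begin{definition}[Chain graph]
The vertices of $G_{N,s}$ are the triples $(a,A_1,A_2)$ with $a\in A_1\subseteq A_2\subseteq U$ and $|A_2|\le s$. Two vertices $(a,A_1,A_2)$ and $(b,B_1,B_2)$ are adjacent if $a\ne b$, $a\in B_1\subseteq A_2$ and $b\in A_1\subseteq B_2$.
\end{definition}

The earlier upper bounds on $\chi(G_{N,s})$ are either at least linear in $\log N$ or at least exponential in $s$~\cite{EFHKRS,Lin,HS,Gol}. The next bound is $(\log N)^{o(1)}$ as long as $\log s=o(\sqrt{\log\log N})$.

\begin{theorem}\label{thm:color}
For every $s\ge2$, we have $\log\chi(G_{N,s})=O\big(\log^2s+\sqrt{\log s\cdot\log\log N}\big)$.
\end{theorem}

Used directly, this coloring would give encodings of length quadratic in $\log(1/P(m))$. To make the length linear, we send each nomination by correlated sampling, at a cost of $O(\Delta+1)$ bits. We then remove the shared randomness. This is cheap because Alice's behavior depends on the messages only through a table of nominations and hash values, and the table can be much shorter than a single message.

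Several ingredients are known. The tournaments are those of Erd\H{o}s~\cite{Erd}. The reweighting is that of boosting~\cite{FS}, and describing a function by a few examples is the idea of sample compression~\cite{LW}. The sampling step is a form of the protocols in~\cite{HJMR,BR,JKKS}, and the removal of randomness is Newman's argument~\cite{New}. Theorem~\ref{thm:small} uses a different device, which maps each leaf of a binary tree to the depth at which it leaves a heavy path. We take it from the work of Kaplan, Ligett, Mansour, Naor and Stemmer~\cite{KLMNS} on differential privacy, which builds on~\cite{BNSV}.

\paragraph{Organization.}
Section~\ref{sec:hash} constructs the hash functions and proves Theorem~\ref{thm:color}. Section~\ref{sec:comm} gives the two compression schemes.

\section{Hashing by Nomination}\label{sec:hash}

Section~\ref{ssec:prelim} recalls two known facts. Section~\ref{ssec:nom} defines nominations and proves the two properties that we need. Section~\ref{ssec:color} applies them to the chain graph.

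\subsection{Preliminaries}\label{ssec:prelim}

In a tournament, exactly one of any two distinct vertices beats the other, and no vertex beats itself.

\begin{proposition}[Erd\H{o}s~\cite{Erd}]\label{prop:tour}
For every integer $d\ge1$ there is a tournament on $2^{3d}$ vertices in which, for every set of at most $d$ vertices, some vertex beats all members of the set.
\end{proposition}

\begin{proof}
Orient the edges independently at random. It suffices to consider sets of size exactly $d$. The probability that some such set has no vertex beating all of its members is at most
\[
2^{3d^2}(1-2^{-d})^{8^d-d}\le 2^{3d^2}e^{-(4^d-1)}<1,
\]
since $3d^2\le4^d-1$.
\end{proof}

The second fact is used only for Theorem~\ref{thm:color}.

\begin{proposition}[\cite{Lin}; see also {\cite[Section 2.3]{HS}}]\label{prop:linial}
Suppose that a graph has a proper coloring with $c\ge2$ colors in which the neighbors of each vertex use at most $b\ge1$ colors. Then its chromatic number is $O(b^2\log c)$.
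\end{proposition}

\subsection{Nominations}\label{ssec:nom}

The construction has two positive integer parameters, $t$ and $T$. Put $d=\lceil n^{1/t}\rceil$, so that
\begin{equation}\label{eq:d}
d^t\ge n\qquad\text{and}\qquad\log d\le1+(\log n)/t .
\end{equation}
Let $V$ be the vertex set of the tournament in Proposition~\ref{prop:tour}. We call its elements \emph{letters}. Fix any bijection between the set $V^T$ of \emph{words} and the field $\F$ with $2^{3dT}$ elements.

For a message $a\in\{0,1\}^n$, let $f_a(X)=\sum_{i=1}^na_iX^{i-1}\in\F[X]$. A \emph{pair} always means a set of two distinct messages. A word $x$ \emph{separates} the pair $p=\{a,b\}$ if $f_a(x)\ne f_b(x)$. For a string $y$ of at most $T$ letters, let $Z(p,y)$ be the number of words that begin with $y$ and do not separate $p$.

\begin{definition}
Let $p$ be a pair and let $y$ be a string of fewer than $T$ letters. A letter $v$ is \emph{crowded} for $(p,y)$ if $Z(p,yv)>Z(p,y)/d$. The \emph{nominee} $\phi(p,y)$ is the first letter, in a fixed order, that beats every letter crowded for $(p,y)$.
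\end{definition}

Since $\sum_vZ(p,yv)=Z(p,y)$, fewer than $d$ letters are crowded, and so the nominee exists. For $y=y_1\cdots y_j$ with $j\le T$, define the \emph{progress} $g(p,y)$ to be the number of $i\le j$ for which $y_i$ is not crowded for $(p,y_1\cdots y_{i-1})$. None of these notions depends on a prior.

\begin{lemma}\label{lem:progress}
If $g(p,y)\ge t$, then every word that begins with $y$ separates $p$.
\end{lemma}

\begin{proof}
Let $p=\{a,b\}$. The polynomial $f_a-f_b$ is nonzero and has degree less than $n$, so fewer than $d^t$ words fail to separate $p$. Appending a letter never increases $Z(p,\cdot)$, and appending a letter that is not crowded divides it by at least $d$. Hence $Z(p,y)<d^{\,t-g(p,y)}\le1$.
\end{proof}

Now fix a string $y$ of fewer than $T$ letters and a distribution $\pi$ on pairs. Call a letter $v$ \emph{good} for $(\pi,y)$ if
\[
\Pr_{q\sim\pi}[\,v\text{ is crowded for }(q,y)\,]\le3/4 .
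\]

\begin{lemma}\label{lem:good}
If $p$ is drawn from $\pi$, then $\phi(p,y)$ is good for $(\pi,y)$ with probability at least $1/3$.
\end{lemma}

\begin{proof}
Draw $p$ and $q$ independently from $\pi$. If $\phi(p,y)$ is crowded for $(q,y)$, then $\phi(q,y)$ beats $\phi(p,y)$. By symmetry, the latter event has probability at most $1/2$. By Markov's inequality, $\phi(p,y)$ fails to be good with probability at most $(1/2)/(3/4)=2/3$.
\end{proof}

We will use good letters to drive down a potential. Given nonnegative weights $w(p)$, not all zero, and a number $\gamma\in(0,1)$, set
\begin{equation}\label{eq:pot}
\Phi(y)=\sum_pw(p)\gamma^{g(p,y)},\qquad \pi_y(p)=\frac{w(p)\gamma^{g(p,y)}}{\Phi(y)} .
\end{equation}
Appending a letter $v$ multiplies the term of $p$ by $\gamma$, unless $v$ is crowded for $(p,y)$, in which case the term is unchanged. Therefore
\begin{equation}\label{eq:drop}
\Phi(yv)\le\Big(1-\frac{1-\gamma}{4}\Big)\Phi(y)\qquad\text{whenever $v$ is good for $(\pi_y,y)$.}
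\end{equation}

\subsection{Upper Bound for the Chain Graph}\label{ssec:color}

\begin{proof}[Proof of Theorem~\ref{thm:color}]
Take $t=\lceil\sqrt{\log n/\log s}\,\rceil$, $T=6(t+\lceil\log s\rceil)$ and $\gamma=1/2$. Vertices with $A_1=\{a\}$ are isolated, and we ignore them.

For any other vertex $(a,A_1,A_2)$, give weight $1$ to each pair $\{a,b\}$ with $b\in A_1\setminus\{a\}$, and weight $0$ to all other pairs. Build a word $x$ in $T$ steps, each time appending a good letter nominated by a pair of weight $1$. Lemma~\ref{lem:good} provides such a letter. By~\eqref{eq:drop} and $(7/8)^6<1/2$, we have $\Phi(x)\le s(7/8)^T<2^{-t}$. So every pair of weight $1$ has progress more than $t$, and $x$ separates it by Lemma~\ref{lem:progress}.

Color the vertex with $(x,f_a(x))$. This coloring is proper: a neighbor $(b,B_1,B_2)$ has $b\in A_1\setminus\{a\}$, so if its word is also $x$ then $f_b(x)\ne f_a(x)$. There are $2^{6dT}$ possible colors. The color of a neighbor is determined by $b$ and by a sequence of $T$ elements of $B_1$, all of which lie in $A_2$. So the neighbors of a vertex use at most $s^{T+1}$ colors. Proposition~\ref{prop:linial} and~\eqref{eq:d} now give
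\[
\log\chi(G_{N,s})=O\big(T\log s+\log(dT)\big)=O\big(\log^2s+t\log s+(\log n)/t\big),
\]
which is the stated bound for our choice of $t$.
\end{proof}

\section{Compression Schemes}\label{sec:comm}

Section~\ref{ssec:main} proves Theorem~\ref{thm:main} and Section~\ref{ssec:small} proves Theorem~\ref{thm:small}. In both schemes, a message with $P(m)=0$ is sent in full after a one-bit flag. This adds one bit to the expected length, so from now on we assume $P(m)>0$. Every part of an encoding is written in a self-delimiting code, which changes its length by at most a constant factor.

\subsection{A scheme for every $\Delta$}\label{ssec:main}

We first describe the scheme using shared randomness, and then remove the randomness.

\subsubsection{Agreeing on a sample}

\begin{lemma}\label{lem:sample}
Let $X$ be a finite set. Suppose that Alice holds $u_0,u_1:X\to[0,1]$ with $0<\sum_xu_1(x)\le\Lambda\sum_xu_0(x)$, and that Bob holds a function $u$ with $u_0\le u\le u_1$. Using shared randomness, Alice can choose an $x$ with $u_0(x)>0$ and convey it to Bob in $O(1+\log\Lambda)$ bits in expectation. Her choice and her transmission depend only on $u_0$, $u_1$ and the randomness. She halts with probability $1$, and Bob is correct whenever she halts.
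\end{lemma}

\begin{proof}
The randomness is a sequence of independent triples $(x_i,\rho_i,\sigma_i)$, where $x_i\in X$, $\rho_i\in[0,1]$ and the infinite bit string $\sigma_i$ are independent and uniform. Say that an index $i$ is \emph{under} a function $u$ if $\rho_i<u(x_i)$.

Alice finds the first index $i$ under $u_0$ and chooses $x_i$. Let $S$ be the set of earlier indices that are under $u_1$. She sends the shortest prefix of $\sigma_i$ that is not a prefix of $\sigma_j$ for any $j\in S$. Bob takes the first index that is under $u$ and whose string has this prefix. The index $i$ qualifies, because $u_0\le u$. No earlier index qualifies, because $u\le u_1$.

An index under $u_1$ is also under $u_0$ with conditional probability at least $1/\Lambda$. Hence $\E[|S|+1]\le\Lambda$. Given $S$, the prefix is longer than $\ell$ with probability at most $|S|2^{-\ell}$, so its expected length is at most $\log(|S|+1)+3$. Jensen's inequality completes the proof.
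\end{proof}

\subsubsection{The scheme with shared randomness}

Alice rounds each nonzero $P(a)$ down to a power of two, obtaining $\Pt$. With $K=2^{\lceil\Delta\rceil+1}$ we have $\Pt/K\le Q\le K\Pt$ and $\sum_a\Pt(a)\le1$. She defines the integer $k$ by $2^{-k}=\Pt(m)/K^2$ and sends it. Note that
\begin{equation}\label{eq:k}
K^2\le2^k\qquad\text{and}\qquad k=O\big(\log(1/P(m))+\Delta+1\big).
\end{equation}
Both players then set
\[
t=\Big\lceil\sqrt{(\log n)/k}\,\Big\rceil,\qquad T=16t,\qquad r=\min(k,t),\qquad\gamma=2^{-r/t},\qquad\theta=2^{-6k-3},
\]
and use the construction of Section~\ref{ssec:nom} with parameters $t$ and $T$. Define
\begin{gather*}
C=\{a:\Pt(a)\ge\theta\},\qquad B=\{a:Q(a)\ge\theta/K\},\qquad A=\{a:\Pt(a)\ge\theta/K^2\},\\
R'=\{a:Q(a)\ge K2^{-k}\},\qquad R=\{a:\Pt(a)\ge2^{-k}\}.
\end{gather*}
Alice knows $C$, $A$ and $R$, while Bob knows $B$ and $R'$. We have
\[
C\subseteq B\subseteq A,\qquad m\in R'\subseteq R\subseteq A,\qquad|R|\le2^k,\qquad|A|\le2^{7k+3}.
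\]

The players build a common list of words, initially empty. A pair is \emph{alive} if no word on the list separates it. For a pair $p=\{a,b\}$, Alice's weight $w(p)$ is $(\Pt(a)\Pt(b))^2$ if $p$ is alive and contained in $A$, and is $0$ otherwise. Bob's weight $w'(p)$ is $(Q(a)Q(b))^2$ if $p$ is alive and contained in $B$, and is $0$ otherwise. Put $W=\sum_pw(p)\le1$, and define $\Phi$ and $\pi_y$ from $w$ by~\eqref{eq:pot}. The weights change only when a word is added to the list.

\medskip
\noindent\textbf{Encoding.} Alice proceeds as follows, announcing the outcome of each loop test with one bit.
\begin{enumerate}
\item While $W\ge2^{-4k}$, perform the following \emph{round}, starting from the empty string $y$.
\begin{enumerate}
\item While $\Phi(y)>4^{-r}W$, convey a letter by Lemma~\ref{lem:sample} and append it to $y$. Use fresh randomness and the functions
\[
u_1(v)=\sum_{p:\ \phi(p,y)=v}w(p)\gamma^{g(p,y)},\qquad
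u_0(v)=K^{-8}\sum_{p\subseteq C:\ \phi(p,y)=v}w(p)\gamma^{g(p,y)},
\]
except that $u_0(v)=0$ if $v$ is not good for $(\pi_y,y)$.
\item Pad $y$ with a fixed letter to obtain a word $\bar y$, and add $\bar y$ to the list.
\end{enumerate}
\item The \emph{name} of a message $a$ is the sequence of values $f_a(x)$ over the words $x$ on the list. Convey the name of $m$ by Lemma~\ref{lem:sample}, with fresh randomness. Here $u_0$ is the indicator of the name of $m$, and $u_1$ is the indicator of the set of names of members of $R$.
\end{enumerate}

\noindent\textbf{Decoding.} Bob follows the announced loops. In Step 1(a) he uses
\[
u(v)=K^{-4}\sum_{p:\ \phi(p,y)=v}w'(p)\gamma^{g(p,y)} .
\]
In Step 2 he uses the indicator of the set of names of members of $R'$. He outputs the member of $R'$ that has the name he receives.

\medskip
We first check that the calls to Lemma~\ref{lem:sample} are legitimate, and then count them.

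\begin{claim}\label{clm:call}
Every call in Step 1(a) satisfies the hypotheses of Lemma~\ref{lem:sample} with $\Lambda=5K^8$.
\end{claim}

\begin{proof}
Since $C\subseteq B\subseteq A$, we have $w'(p)\ge K^{-4}w(p)$ for $p\subseteq C$, and $w'(p)\le K^4w(p)$ for all $p$. Thus $u_0\le u\le u_1\le1$. Also $\sum_vu_1(v)=\Phi(y)$.

The pairs that are not contained in $C$ have total weight at most
\[
\sum_{a\notin C}\Pt(a)^2\sum_b\Pt(b)^2\le\theta .
\]
The two loop conditions give $\Phi(y)>4^{-r}2^{-4k}\ge2^{-6k}=8\theta$. So these pairs have probability at most $1/8$ under $\pi_y$. By Lemma~\ref{lem:good}, the pairs inside $C$ with a good nominee have probability at least $1/3-1/8>1/5$. Hence $\sum_vu_0(v)\ge K^{-8}\Phi(y)/5$.
\end{proof}

\begin{claim}\label{clm:round}
Each round conveys at most $T$ letters, and there are at most $5k/r$ rounds.
\end{claim}

\begin{proof}
Since $r/t\le1$, we have $1-\gamma\ge r/(2t)$. Every letter conveyed is good, so by~\eqref{eq:drop} it multiplies $\Phi$ by at most $1-r/(8t)\le2^{-r/(8t)}$. The potential starts at $W$. It is therefore at most $4^{-r}W$ after at most $T=16t$ letters.

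Let $y$ be the string at the end of the round. By Lemma~\ref{lem:progress}, a pair that is still alive after $\bar y$ is added has $g(p,y)<t$, and hence $\gamma^{g(p,y)}\ge2^{-r}$. The new total weight is therefore at most $2^r\Phi(y)\le2^{-r}W$. Since $W\le1$ initially, there are at most $4k/r+1\le5k/r$ rounds.
\end{proof}

\begin{lemma}\label{lem:random}
Alice halts with probability $1$, and whenever she halts Bob outputs $m$. For every $P$ and $m$, the expected number of bits sent is $O((\Delta+1)(k+t))$.
\end{lemma}

\begin{proof}
By Claim~\ref{clm:call}, the players build the same list of words. An alive pair inside $R$ has weight at least $2^{-4k}$, and $W<2^{-4k}$ at the end of Step 1. So the members of $R$ have distinct names. Since $m\in R'\subseteq R$, Lemma~\ref{lem:sample} applies in Step 2 with $\Lambda=2^k$, and Bob recovers $m$.

By Claim~\ref{clm:round}, Step 1 conveys at most $80kt/r=80\max(k,t)$ letters. Conditioned on the past, each costs $O(\log K)=O(\Delta+1)$ bits in expectation. The loop tests cost $O(k+t)$ bits. Step 2 and the integer $k$ cost $O(k)$ bits.
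\end{proof}

\subsubsection{Removing the randomness}

Newman's argument replaces shared randomness at a cost of about $\log\log$ of the number of inputs. Applied to all of Alice's inputs, it would bring back the term $\log\log N$. The next lemma shows that far fewer cases need to be distinguished.

\begin{lemma}\label{lem:record}
Fix $N$, $\Delta$ and $k$. Each input $(P,m)$ with this value of $k$ has a \emph{record} of at most $\beta=2^{O(kt)}d^2$ bits, such that Alice's transmission is a function of the record and the shared randomness.
\end{lemma}

\begin{proof}
Number the members of $A$ from $1$ to $|A|$. The record refers to messages only by these numbers. It contains $|A|$, the number of $m$, and the values of $\Pt$ on $A$, which are powers of two between $2^{-7k-3}$ and $1$.

Each sequence $p_1,\dots,p_j$ of at most $T$ pairs inside $A$ determines a string $y$ by the rule $y_i=\phi(p_i,y_1\cdots y_{i-1})$. For each such sequence, the record also contains:
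\begin{itemize}
\item if $j<T$, the nominee $\phi(p,y)$ and the letters crowded for $(p,y)$, for every pair $p\subseteq A$;
\item the value $f_a(\bar y)$, for every $a\in A$.
\end{itemize}
There are at most $(T+1)|A|^{2T}$ sequences, and each takes $O(|A|^2d^2+|A|dT)$ bits. Since $|A|\le2^{7k+3}$ and $T=16t$, the total is $2^{O(kt)}d^2$.

Every letter that Alice chooses has $u_0(v)>0$, so it is the nominee of a pair inside $A$. Every string $y$ that arises is therefore covered by the record. From the record she can compute the sets $C$ and $R$, the progress of each pair in $A$, which of these pairs are alive, which letters are good, and the names of the members of $R$. These determine all the loop tests and all the functions $u_0$ and $u_1$. By Lemma~\ref{lem:sample}, she uses nothing else.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $N$, $\Delta$ and $k$, and let $c=O((\Delta+1)(k+t))$ be the bound in Lemma~\ref{lem:random}. Say that an outcome of the shared randomness \emph{suits} a record if Alice halts and sends at most $2c$ bits. By Markov's inequality, a random outcome suits any given record with probability at least $1/2$.

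There are fewer than $2^{\beta+1}$ records. If we draw $\beta+1$ independent outcomes, the probability that some record is suited by none of them is therefore less than $1$. For each $k$, fix a list of $\beta+1$ outcomes such that every record is suited by one of them. These lists are part of the scheme and depend only on $N$, $\Delta$ and $k$.

The deterministic encoder sends $k$, then the position in the list of an outcome that suits its record, and then the transmission under that outcome. By Lemma~\ref{lem:random}, Bob decodes correctly for every $Q$ that is $\Delta$-close to $P$. By~\eqref{eq:d}, the position takes $O(\log\beta)=O(kt+(\log n)/t)$ bits. By~\eqref{eq:k} we have $\Delta+1\le k$, so the total length is
\[
O\big((\Delta+1)k+kt+(\log n)/t\big)=O\big((\Delta+1)k+\sqrt{k\log n}\big).
\]
Finally, $\log n=O(\log\log N)$, and $\E_{m\sim P}[k]=O(h)$ by~\eqref{eq:k}. The theorem follows from the concavity of the square root.
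\end{proof}

\subsection{A scheme for small $\Delta$}\label{ssec:small}

The second scheme is a binary search. The difficulty lies in a single step, in which the players must agree exactly on a set whose probability is neither close to $0$ nor close to $1$. We reduce this task for strings of length $n$ to the same task for strings of length about $\log n$. The reduction introduces a small additive disagreement between the priors, which we carry through the induction.

\subsubsection{Agreeing on a balanced interval}

Let $n_0=n$ and $n_{i+1}=\lceil\log(n_i+1)\rceil$. Let $J$ be the first index with $n_J\le2$, so that $J=O(\log^*N)$. We identify $\{0,1\}^{n_i}$ with the integers $0,\dots,2^{n_i}-1$, and also with the leaves of a complete binary tree. A node stands for the interval of leaves below it. The depths $0,\dots,n_i$ of this tree are elements of $\{0,1\}^{n_{i+1}}$. Put
\[
e_i=2^{-8(J-i)-12},\qquad\tau_i=100e_i,\qquad\delta_i=\frac16-\sum_{j=i}^{J-1}\tau_j\ \ge\ \frac18 .
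\]

\begin{lemma}\label{lem:split}
Let $0\le i\le J$. Suppose that Alice holds a distribution $\mu$ on $\{0,1\}^{n_i}$ in which no point has mass above $2/3$, and that Bob holds a distribution $\nu$ with
\begin{equation}\label{eq:close}
|\mu(X)-\nu(X)|\le\mu(X)/10+e_i\qquad\text{for every set }X.
\end{equation}
Then Alice can send $O((J-i+1)\log(J+2))$ bits, depending only on $\mu$, after which both players know the same interval $I$, and $\delta_i\le\mu(I)\le1-\delta_i$.
\end{lemma}

\begin{proof}
We use downward induction on $i$. For $i=J$ there are at most four points. Alice names the heaviest one, whose mass lies in $[1/4,2/3]$.

Let $i<J$. Each player follows a \emph{heavy path} from the root to a leaf, always moving to the heavier child under that player's own distribution, and to the left child in a tie. Let $y$ be the first node on Alice's path for which $\mu(y)<\tau_i$, or $y$ is a leaf, or both children of $y$ have mass at least $\mu(y)/4$.

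Bob's path also passes through $y$. Indeed, an earlier node on Alice's path has mass $M\ge100e_i$, and its children have masses above $3M/4$ and below $M/4$. By~\eqref{eq:close}, their $\nu$-masses are at least $0.665M$ and at most $0.285M$, respectively.

Next the players define maps $\psi$ (for Alice) and $\psi'$ (for Bob) from leaves to depths. Alice announces which case and subcase below applies.

\smallskip
\noindent\emph{Case 1: $M=\mu(y)\ge\tau_i$.} Here Alice tells Bob the node $y$. If $y$ is a leaf, it is the end of Bob's path. Otherwise each child of $y$ has $\mu$-mass at most $3M/4$. By~\eqref{eq:close}, $\nu(y)\ge0.89M$, while each child has $\nu$-mass at most $0.835M$. Since $0.89/0.835>2^{1/12}$, there is an integer $z\ge0$ with
\[
0.835M<2^{-z/12}\le0.89M .
\]
Then $y$ is the last node on Bob's path with $\nu$-mass at least $2^{-z/12}$. Since $M\ge\tau_i$, we have $z=O(J+1)$, and sending $z$ takes $O(\log(J+2))$ bits.

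If $M>2/3$, then $y$ is not a leaf, and its left child has mass in $[1/6,3/4]$. The players output this child and stop. If $M\le2/3$, both let $\psi(x)=\psi'(x)$ be the length of the longest common prefix of $x$ and $y$.

\smallskip
\noindent\emph{Case 2: $\mu(y)<\tau_i$.} Here Bob does not learn $y$. Let $\psi(x)$ be the length of the longest common prefix of $x$ and the leaf ending Alice's path. Define $\psi'(x)$ in the same way from Bob's path. The two maps agree outside $y$.

\smallskip
\noindent\emph{The recursive call.} Let $\mu_+$ be the image of $\mu$ under $\psi$, and let $\nu_+$ be the image of $\nu$ under $\psi'$. Write $|y|$ for the depth of $y$. A depth less than $|y|$ receives the mass of a lighter child, which is below $1/4$. Any other depth receives at most $\mu(y)\le2/3$. In Case 1, inequality~\eqref{eq:close} passes to the images unchanged. In Case 2, its additive term grows by at most $\nu(y)\le111e_i$, and $112e_i\le e_{i+1}$. So the induction hypothesis applies. It gives both players an interval $[\ell,\ell')$ of depths whose $\mu_+$-mass lies in $[\delta_{i+1},1-\delta_{i+1}]$.

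\smallskip
\noindent\emph{Returning to an interval of leaves.} For each $j\in\{\ell,\ell'\}$, Alice says whether $j\le|y|$. If so, let $S_j$ be the node at depth $j$ on the heavy path, which is the same for both players. If not, let $S_j$ be empty. The set $Y=S_\ell\setminus S_{\ell'}$ equals $\psi^{-1}([\ell,\ell'))$ in Case 1, and differs from it only inside $y$ in Case 2. Since $\delta_i=\delta_{i+1}-\tau_i$, we get $\delta_i\le\mu(Y)\le1-\delta_i$.

The endpoints of $S_\ell$ and $S_{\ell'}$ cut the leaves into at most five intervals, which both players know. Each lies inside $Y$ or inside its complement, so each has mass at most $1-\delta_i$. If one of them has mass at least $\delta_i$, Alice chooses it. Otherwise she chooses the shortest initial run of them with total mass at least $\delta_i$. This run has mass less than $2\delta_i\le1-\delta_i$. Either choice is an interval that she can name with $O(1)$ bits.

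Apart from the recursive call, Alice has sent $O(\log(J+2))$ bits. This completes the induction.
\end{proof}

\subsubsection{The compression scheme}

The players keep a common set $S$ that contains $m$, starting from $S=U$. Let $\mu$ and $\nu$ be $P$ and $Q$ conditioned on $S$. Since $2^{2\Delta}\le2^{2/15}<1.1$, we have $0.9\mu\le\nu\le1.1\mu$. Thus~\eqref{eq:close} holds with $i=0$.

\medskip
\noindent\textbf{Encoding.} In each round Alice says whether some message $a$ has $\mu(a)>2/3$. If so, she says whether $a=m$. She stops if it is, and otherwise removes $a$ from $S$. If there is no such message, she conveys an interval $I$ by Lemma~\ref{lem:split} and says whether $m\in I$. She then replaces $S$ by $S\cap I$ or $S\setminus I$, whichever contains $m$.

\medskip
\noindent\textbf{Decoding.} When Alice reports a message of mass above $2/3$, Bob takes $a$ to be the most likely message under $\nu$. Otherwise he obtains $I$ from Lemma~\ref{lem:split}. He updates $S$ as Alice does, and outputs $a$ when she stops.

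\begin{proof}[Proof of Theorem~\ref{thm:small}]
If $\mu(a)>2/3$ then $\nu(a)>0.6$, so Bob identifies $a$ correctly. Together with Lemma~\ref{lem:split}, this shows that the players hold the same set $S$ throughout, and that Bob outputs $m$.

Each round except the last multiplies $P(S)$ by at most $7/8$, and $P(S)\ge P(m)$ at all times. So there are $O(1+\log(1/P(m)))$ rounds. Each costs $O((J+1)\log(J+2))=O(\log^*N\cdot\log\log^*N)$ bits. Averaging over $m\sim P$ gives the theorem.
\end{proof}

\end{document}
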